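\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\D{\mathbb{N}_{\geq 2}}
\def\n{\mathbf{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Coincidences of colored Jones polynomials]{Hilbert's tenth problem and coincidences of colored Jones polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of colorings at which two links have the same colored Jones polynomial. We show that no algorithm decides whether this set is empty, even if one link is fixed and the other changes only by twisting two strands. Moreover, the projections of these sets are exactly the recursively enumerable sets. For knots the same question is decidable.
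\end{abstract}

\maketitle

\section{Introduction}

The colored Jones polynomial attaches an infinite family of invariants to a link $L\subset S^3$ with $k$ numbered components. For every vector $\n=(n_1,\dots,n_k)$ of positive integers there is a Laurent polynomial $J_L(\n)$, obtained by placing the $n_i$-dimensional irreducible representation of $\mathfrak{sl}_2$ on the $i$-th component. The vector $(2,\dots,2)$ gives the Jones polynomial, up to normalization. A component of color $1$ is simply erased. By a \emph{coloring} we will therefore mean a vector with entries in $\D=\{2,3,4,\dots\}$.

Different links can share one of these polynomials \cite{Kan,EKT}, and different knots can share all of them \cite{MT,ST}. For two links $L$ and $L'$ with $k$ components we consider the \emph{coincidence set}
$$Z(L,L'):=\{\n\in\D^k : J_L(\n)=J_{L'}(\n)\}.$$
It is empty precisely when every colored Jones polynomial tells $L$ from $L'$. Can this be decided from diagrams of the two links? And which sets occur?

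There are reasons to expect tame answers. Whether $L$ and $L'$ are isotopic is decidable, as are many other questions in dimension three \cite{Lac}. By a theorem of Garoufalidis and L\^e \cite{GL} the function $J_L-J_{L'}$ is $q$-holonomic, so it satisfies a linear recursion in each color. For knots the coincidence set is finite or all of $\D$, and its emptiness is decidable (Section \ref{Knots}). In this paper we answer both questions for links. First, the decision problem is unsolvable:

\begin{maintheorem}\label{Undecidable}
No algorithm decides, given diagrams of two links $L$ and $L'$ with numbered components, whether $J_L(\n)=J_{L'}(\n)$ for some coloring $\n$.
\end{maintheorem}

Second, up to projection, coincidence sets are subject to no restriction other than the one imposed by the computability of $J_L(\n)$:

\begin{maintheorem}\label{Universal}
A set $S\subseteq\D^r$ is the projection of a coincidence set to its first $r$ coordinates if and only if $S$ is recursively enumerable.
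\end{maintheorem}

Third, the difficulty is already present in a single twist region. We call links $L_2,L_3,\dots$ a \emph{twist family} if $L_s$ is obtained from $L_2$ by inserting $s-2$ full twists, all of one sign, into a fixed pair of strands.

\begin{maintheorem}\label{Twist}
For every recursively enumerable set $S\subseteq\D$ there are a link $L'$ and a twist family $L_s$ such that $L_s$ and $L'$ have the same colored Jones polynomial at some coloring if and only if $s\in S$.
\end{maintheorem}

In particular, Theorem \ref{Undecidable} holds for links with a fixed number of components. All three theorems remain true if polynomials are compared only up to a monomial factor, so that framings and signs play no role.

The proofs encode Diophantine equations in links. We find pairs of links whose polynomials agree exactly when certain colors satisfy $x=s$, $xy=z$ or $|x-y|=1$, provided that some auxiliary components have color $2$. Connected sums multiply the polynomials of such pairs. The main point is to make one equation between two large products imply all the equations between their factors, although no color is prescribed and the colors are unbounded. We do this in two steps. The three lowest coefficients, which form the beginning of the tail of the colored Jones polynomial, force the auxiliary colors to be $2$. After that each factor has a bounded number of terms, and the factors can be separated by the multiplicities of their roots.

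Earlier lower bounds for quantum invariants concern the cost of computing them. Jaeger, Vertigan and Welsh \cite{JVW} proved that evaluating the Jones polynomial is $\#\mathrm P$-hard at all but finitely many points; see Kuperberg \cite{Kup} for approximation and Galindo \cite{Gal} for invariants of $3$-manifolds. The classical undecidable problems of geometric topology, such as the recognition of higher-dimensional unknots \cite{NW}, live in dimension at least four; see \cite{Poo}. We are not aware of an earlier answer to either question above, or of an earlier undecidability theorem for polynomial invariants of links in $S^3$. Our proof uses the formula of Dasbach and Lin \cite{DL} for the third coefficient of the tail. It also uses the technique of Armond and Dasbach \cite{AD} of reading off the tail from the top term in the fusion of a twist region. The arithmetic part rests on the negative solution of Hilbert's tenth problem \cite{DPR,Mat} and on an identity of Julia Robinson \cite{Rob}.

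Section \ref{Background} collects what we need from number theory and from knot theory. In Section \ref{Tests} we realize the three relations by links, and in Section \ref{Systems} we combine them. Section \ref{Arithmetic} shows that the three relations suffice and completes the proofs of the theorems. The last section treats knots.

\section{Background}\label{Background}

\subsection{Diophantine sets and sparse polynomials}

A subset of $\Z^r$ is \emph{Diophantine} if it is a projection of the set of integer zeros of a polynomial with integer coefficients.

\begin{theorem}[Davis, Putnam, Robinson \cite{DPR}; Matiyasevich \cite{Mat}]\label{DPRM}
Every recursively enumerable set of $r$-tuples of positive integers is a Diophantine subset of $\Z^r$.
\end{theorem}

The theorem is usually stated with nonnegative unknowns. The version above follows by writing these as sums of four squares.

Throughout, a \emph{rational function} is a nonzero element of $\Q(q^{1/4})$, and a \emph{monomial} is a rational function of the form $cq^e$. For a complex number $\zeta\neq0$ let $\ord_\zeta$ denote the order of vanishing at $q^{1/4}=\zeta$. A rational function whose order is $0$ at every such $\zeta$ is a monomial. We call a rational function \emph{$t$-sparse} if it is a quotient of two Laurent polynomials in $q^{1/4}$ with at most $t$ terms each.

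\begin{lem}[Haj\'os \cite{Haj}]\label{Hajos}
If $R$ is $t$-sparse, then $|\ord_\zeta R|\leq t-1$ for all $\zeta\neq0$.
\end{lem}

\begin{proof}
Suppose that $\sum_{i=1}^t c_iv^{e_i}$, with distinct exponents, vanishes to order at least $t$ at $v=\zeta$. Applying powers of $v\,\frac{d}{dv}$ gives $\sum_i c_i\zeta^{e_i}e_i^{\,j}=0$ for $0\leq j<t$. This is a Vandermonde system, so all $c_i$ vanish. Hence the numerator and the denominator of $R$ both have order between $0$ and $t-1$.
\end{proof}

\subsection{Rules for computing the colored Jones polynomial}

Put
$$\{n\}:=q^{n/2}-q^{-n/2},\qquad [n]:=\frac{\{n\}}{\{1\}},\qquad \theta_n:=q^{(n^2-1)/4},$$
and let
$$\langle a,b\rangle:=\{\,|a-b|+1,\ |a-b|+3,\ \dots,\ a+b-1\,\}$$
be the set of colors in the tensor product of the colors $a$ and $b$.

We use the unreduced invariant with framing zero on every component, in the convention in which a positive curl multiplies the framed invariant by $\theta_n$. It does not depend on orientations, it can be computed from a diagram, and it is a Laurent polynomial in $q^{1/4}$ with value $n_1\cdots n_k$ at $q=1$. In particular it is never zero. The following rules hold for all positive colors; see e.g.\ \cite{KM,MM,vdV}.

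\begin{enumerate}
\item The unknot has invariant $[n]$ and the Hopf link has invariant $[mn]$.
\item The invariant of a split union is the product of the invariants. For a connected sum along components of color $n$ it is the product divided by $[n]$. In particular, adding a meridian of color $w$ to a component of color $a$ multiplies the invariant by $[wa]/[a]$.
\item The \emph{$m$-double} of a component consists of two parallel copies of it with linking number $-m$. If the first component of $L$ is replaced by its $m$-double, colored $a$ and $b$, then the invariant becomes
$$\sum_{c\in\langle a,b\rangle}\left(\frac{\theta_a\theta_b}{\theta_c}\right)^{m}J_L(c,n_2,\dots,n_k).$$
\end{enumerate}

\subsection{Three coefficients of the tail recognize the color 2}

Expand a rational function at $q=0$ as $P=c\,q^{d(P)}\widehat P$, where $\widehat P$ is a power series in $q^{1/4}$ with constant term $1$. We write $P\doteq Q$ if $\widehat P\equiv\widehat Q \pmod{q^3}$. If in a finite sum the lowest degree $d$ of one summand is smaller by at least $3$ than that of every other summand, then the sum is $\doteq$ to that summand.

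\begin{df}
Let $\lambda(P)$ be the coefficient of $q^2$ in $\log\widehat P$.
\end{df}

Then $\lambda(PQ)=\lambda(P)+\lambda(Q)$, monomials have $\lambda=0$, and $P\doteq Q$ implies $\lambda(P)=\lambda(Q)$. Since $\widehat{[n]}=(1-q^n)/(1-q)$, we have
\begin{equation}\label{LambdaBound}
|\lambda([n])|\leq\tfrac12\qquad\text{for all } n\geq1.
\end{equation}

\begin{theorem}[Dasbach and Lin \cite{DL}]\label{DasbachLin}
Let $K$ be a knot with a reduced alternating diagram. One of its two checkerboard graphs has the following property. Merge parallel edges, and let $\beta$ be the first Betti number and $\tau$ the number of triangles of the resulting graph. Then for all $n\geq3$
$$\frac{J_K(n)}{[n]}\doteq1-\beta q+\left(\binom\beta2-\tau\right)q^2.$$
\end{theorem}

Dasbach and Lin observed that the third coefficient is not determined by the Jones polynomial. We need one instance of this.

\begin{cor}\label{ColorTwo}
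Let $\rho(n):=J_{8_9}(n)/J_{4_1\#4_1}(n)$. Then $\rho(2)=1$, and $\lambda(\rho(n))=1$ for all $n\geq3$.
\end{cor}

\begin{proof}
Both knots have Jones polynomial $(q^2-q+1-q^{-1}+q^{-2})^2$. For $n\geq3$, Theorem \ref{DasbachLin} gives $\lambda(J_K(n)/[n])=-\beta/2-\tau$. After merging parallel edges, both checkerboard graphs of $4_1$ are triangles. This gives $-3/2$ for $4_1$ and $-3$ for $4_1\#4_1$. For $8_9$, the rational knot $3\,1\,1\,3$, both graphs consist of a triangle and a square with a common edge. This gives $-2$.
\end{proof}

\section{Arithmetic relations coming from links}\label{Tests}

From now on $t:=2^{10}$.

\begin{df}
Consider a relation between variables with values in $\D$. A \emph{test} for it consists of two links $M$ and $M'$ with a bijection between their components. Each component is either \emph{marked} or \emph{labeled} by one of the variables. We require the following of $R(\n):=J_M(\n)/J_{M'}(\n)$.
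\begin{enumerate}
\item[(T1)] $|\lambda(R(\n))|\leq5$ for every coloring $\n$.
\item[(T2)] If all marked components have color $2$, then $R(\n)$ is $t$-sparse.
\item[(T3)] Suppose that, in addition, the color of every labeled component is the value of its variable. If the relation holds, then $R(\n)=1$. If it fails, then $R(\n)$ is not a monomial.
\end{enumerate}
\end{df}

Note that in (T1) and (T2) components with the same label may have different colors.

\begin{theorem}\label{TestsExist}
Each of the relations
$$a=s\quad(\text{for a constant } s\geq2),\qquad ab=c,\qquad |a-b|=1$$
has a test. In the tests for $a=s$, the link $M'$, the marks and the labels are independent of $s$, and the links $M$ form a twist family.
\end{theorem}

All three tests are built from one family of links. For $s\geq2$ let $F_s=X\cup Y\cup W$ be obtained from the Hopf link by keeping one component $X$ and replacing the other by its $s$-double $Y\cup W$. Its invariant is
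\begin{equation}\label{Deff}
f_s(x,y,w)=\sum_{c\in\langle y,w\rangle}\left(\frac{\theta_y\theta_w}{\theta_c}\right)^s[cx].
\end{equation}
We abbreviate $f:=f_2$, and for $x,y\geq1$ we put
\begin{equation}\label{Defphi}
\varphi(x,y):=f(x,y,2)=q^{1-y}\,[x(y+1)]+q^{1+y}\,[x(y-1)].
\end{equation}
The theorem will be deduced from three lemmas.

\begin{lem}\label{TopTerm}
For all $x,y,w\geq1$ we have $f_s(x,y,w)\doteq[x(y+w-1)]$ and
$$d(f_s(x,y,w))=-\frac{s(y-1)(w-1)}2-\frac{x(y+w-1)-1}2.$$
\end{lem}

\begin{lem}\label{Telescope}
For all $y,w\geq1$ we have $f_s(s,y,w)=[syw]$.
\end{lem}

\begin{lem}\label{Cyclic}
For positive integers $x,y,z$ put
$$C(x,y,z):=\frac{\varphi(x,y)\,\varphi(y,z)\,\varphi(z,x)}{\varphi(y,x)\,\varphi(z,y)\,\varphi(x,z)}.$$
If two of the arguments agree, then $C(x,y,z)=1$. In general, with $q=e^{2h}$,
$$C(x,y,z)=1-\tfrac23\,(x^2-y^2)(y^2-z^2)(x^2-z^2)\,h^5+O(h^6).$$
\end{lem}

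\begin{proof}[Proof of Lemma \ref{TopTerm}]
As in \cite[Section 4]{AD}, the top term of the fusion dominates. The summand of index $c$ in \eqref{Deff} has lowest degree
$$\frac{s(y^2+w^2-1-c^2)}4-\frac{cx-1}2.$$
Passing from $c\geq3$ to $c-2$ raises this by $s(c-1)+x\geq5$. So only $c=y+w-1$ matters, and both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Telescope}]
We have
$$\theta_c^{-s}\{sc\}=q^{s/2}\left(q^{-s(c-1)^2/4}-q^{-s(c+1)^2/4}\right).$$
Thus the sum \eqref{Deff} telescopes, and
\[
\{1\}f_s(s,y,w)=q^{s(y^2+w^2)/4}\left(q^{-s(y-w)^2/4}-q^{-s(y+w)^2/4}\right)=\{syw\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Cyclic}]
If two arguments agree, the numerator and the denominator have the same factors. For the expansion, the addition formula for $\sinh$ turns \eqref{Defphi} into
$$\varphi(x,y)=\frac{4q}{\{1\}}\sinh(xyh)\cosh(xh)\cosh(2yh)\left(1-\frac{\tanh(xh)\tanh(2yh)}{\tanh(xyh)}\right).$$
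Put $\sigma(u):=\log\frac{\tanh(uh)}{uh}=-\frac13u^2h^2+O(h^4)$. The last factor is $1-2he^{E}$, where
$$E=\sigma(x)+\sigma(2y)-\sigma(xy)=-\tfrac13\,(x^2+4y^2-x^2y^2)\,h^2+O(h^4).$$
Since $E=O(h^2)$,
$$\log(1-2he^E)=\log(1-2h)-\frac{2h}{1-2h}\,E-hE^2+O(h^6).$$

For a function $u(x,y)$ let $\Alt u$ be the sum of $u(x,y)-u(y,x)$ over the three cyclic permutations of $(x,y,z)$. Then $\log C=\Alt\log\varphi$. The operator $\Alt$ annihilates symmetric functions and functions of only one of the two variables. Hence only the last factor of $\varphi$ contributes, and $\Alt E=0$. Therefore
$$\log C=-\tfrac19\,h^5\,\Alt\left((x^2+4y^2-x^2y^2)^2\right)+O(h^6).$$
Up to terms annihilated by $\Alt$, the square equals $-2x^4y^2-8x^2y^4$, and hence $6x^4y^2$. Finally, $\Alt(x^4y^2)=(x^2-y^2)(y^2-z^2)(x^2-z^2)$.
\end{proof}

The next three subsections prove Theorem \ref{TestsExist}.

\subsection{Constants}

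The links have a component $A$ labeled $a$ and two marked components $W_1,W_2$. Let $M$ be $F_s$ with $(X,Y,W)=(A,W_1,W_2)$, and let $M'$ be $F_2$ with $(X,Y,W)=(W_1,A,W_2)$. The links $F_s$ form a twist family. We have
$$R=\frac{f_s(a,w_1,w_2)}{f(w_1,a,w_2)},$$
so (T1) follows from Lemma \ref{TopTerm} and \eqref{LambdaBound}. For $w_1=w_2=2$, Lemma \ref{Telescope} and \eqref{Deff} give
$$R=\frac{q^{(3s+a)/2}-q^{(3s-a)/2}+q^{(3a-s)/2}-q^{-(3a+s)/2}}{\{4a\}}.$$
This proves (T2). If $a=s$, the middle terms cancel and $R=1$. If $a\neq s$, the two negative terms have different exponents and neither of them is cancelled. The numerator then has at least three terms, so $R$ is not a monomial. This proves (T3).

\subsection{Products}

The links have components $A,B,C$ labeled $a,b,c$, and one marked component $X$. Let $M$ be $F_2$ with $(X,Y,W)=(X,A,B)$, together with a meridian $C$ of $A$. Let $M'$ be the chain of four unknots $B,A,C,X$ in this order, a connected sum of three Hopf links. Then
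$$J_M=\frac{f(x,a,b)\,[ac]}{[a]},\qquad J_{M'}=\frac{[ab][ac][cx]}{[a][c]},\qquad R=\frac{f(x,a,b)\,[c]}{[ab][cx]}.$$
Again (T1) follows from Lemma \ref{TopTerm} and \eqref{LambdaBound}. Put
$$\chi(n):=\frac{[2n]}{[n]}=q^{n/2}+q^{-n/2}.$$
For positive $m$ and $n$, the quotient $\chi(m)/\chi(n)$ is a monomial only if $m=n$. For $x=2$, Lemma \ref{Telescope} gives $R=\chi(ab)/\chi(c)$. This proves (T2) and (T3).

\begin{example}
At the coloring $(a,b,c,x)=(2,3,6,2)$ both links have the invariant $[12]^2/[2]$. If only $c$ is changed, the invariants differ.
\end{example}

\subsection{Neighbors}

Take three copies $X_i\cup Y_i\cup W_i$, $i=1,2,3$, of $F_2$. Form the connected sum of $Y_1$ with $X_2$ and call this component $P$. Form the connected sum of $Y_2$ with $X_3$ and call it $Q$. Give $X_1,P,Q,Y_3$ the colors $b,x,y,b'$, and give $W_i$ the color $w_i$. The invariant of this link is
$$g(x,y):=\frac{f(b,x,w_1)\,f(x,y,w_2)\,f(y,b',w_3)}{[x][y]}.$$

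To obtain $M$, replace $P$ by its $0$-double $A\cup V$ and $Q$ by its $1$-double $A'\cup V'$. To obtain $M'$, replace $Q$ by its $0$-double $A\cup V$ and $P$ by its $1$-double $A'\cup V'$. Label $A$ and $A'$ by the variable $a$, label $X_1$ and $Y_3$ by the variable $b$, and mark the other five components. If $A,V,A',V'$ have the colors $a,v,a',v'$, then with $\omega(y):=\theta_{a'}\theta_{v'}/\theta_y$ we get
\begin{equation}\label{TwoSums}
J_M=\sum_{x,y}\omega(y)\,g(x,y),\qquad J_{M'}=\sum_{x,y}\omega(y)\,g(y,x),
\end{equation}
where $x$ runs through $\langle a,v\rangle$ and $y$ through $\langle a',v'\rangle$.

\begin{proof}[Proof of \textup{(T1)}]
Let $w\geq2$. By Lemma \ref{TopTerm}, lowering $x$ by $2$ raises $d(f(x,y,w))$ by $y+w-1\geq2$, and lowering $y$ by $2$ raises it by $2(w-1)+x\geq3$. Each argument of $g$ occurs once as a first and once as a second argument of $f$. Lowering $x$ by $2$ lowers $d(1/[x])$ by $1$. Hence lowering either argument of $g$ by $2$ raises $d(g)$ by at least $4$. Lowering $y$ also raises $d(\omega(y))$.

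So each sum in \eqref{TwoSums} is $\doteq$ to its term with maximal $x$ and $y$. By Lemma \ref{TopTerm} this term is $\doteq$ to a product of three quantum integers divided by two quantum integers. Now \eqref{LambdaBound} gives $|\lambda(R)|\leq5$.
\end{proof}

\begin{proof}[Proof of \textup{(T2)}]
If the marked colors are $2$, then $x=a\pm1$, $y=a'\pm1$, and each factor $f$ is a value of $\varphi$. By \eqref{Defphi}, $\{1\}\varphi$ has at most four terms. After multiplication by $\{1\}\{a+1\}\{a-1\}\{a'+1\}\{a'-1\}$, each of the four summands of either sum is a Laurent polynomial with at most $4^3\cdot2^2$ terms. Thus $R$ is $2^{10}$-sparse.
\end{proof}

\begin{proof}[Proof of \textup{(T3)}]
Now also $a'=a$ and $b'=b$, so that $g(x,y)/g(y,x)=C(x,y,b)$. The terms with $x=y$ cancel from the difference of the two sums, and
$$J_M-J_{M'}=\big(\omega(a-1)-\omega(a+1)\big)\;g(a-1,a+1)\;\big(C(a+1,a-1,b)-1\big).$$
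The first two factors are nonzero and regular at $q=1$. If $b=a\pm1$, the third factor vanishes by Lemma \ref{Cyclic}, and $R=1$. Otherwise the same lemma shows that it is nonzero and $O(h^5)$. Since $J_{M'}$ does not vanish at $q=1$, we then have $R\neq1$ and $R=1+O(h^5)$. No monomial has both properties.
\end{proof}

\section{A system of relations comes from a single pair of links}\label{Systems}

\begin{df}
A \emph{system} in the variables $x_1,\dots,x_v$ is a finite list of equations, each of one of the forms
$$x_i=s\ \ (s\geq2),\qquad x_ix_j=x_l,\qquad |x_i-x_j|=1.$$
The indices need not be distinct. Solutions are taken in $\D^v$.
\end{df}

\begin{theorem}\label{Assembly}
For every system one can construct links $L$ and $L'$ such that projection to the first $v$ coordinates maps $Z(L,L')$ bijectively onto the set of solutions. Moreover, if $J_L(\n)/J_{L'}(\n)$ is a monomial for a coloring $\n$, then it equals $1$.
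\end{theorem}

Number the equations $0,\dots,p-1$, and let $(M_j,M_j')$ be the test for equation $j$, labeled by the variables of that equation. We build $L$ and $L'$ in three steps, keeping a bijection between their components.

\begin{enumerate}
\item Start $L$ as the split union of unknots $U_1,\dots,U_v$ and of $t^j$ copies of $M_j$ for each $j<p$. Start $L'$ in the same way with the $M_j'$. The $U_i$ are the first $v$ components of both links.
\item List all labeled components of all these copies as $C_p,\dots,C_{\ell-1}$. If $C_j$ has label $x_i$, add $t^j$ new marked components. In $L$ they are meridians of $C_j$, and in $L'$ they are meridians of $U_i$.
\item Let $\mu:=1+5(1+t+\dots+t^{\ell-1})$. Tie $\mu$ copies of $8_9$ into every marked component of $L$, and $\mu$ copies of $4_1\#4_1$ into every marked component of $L'$.
\end{enumerate}

By the rules for split unions and connected sums, every coloring $\n$ satisfies
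\begin{equation}\label{BigRatio}
\frac{J_L(\n)}{J_{L'}(\n)}=\prod_{W\text{ marked}}\rho(n_W)^{\mu}\cdot\prod_{j=0}^{\ell-1}\prod_{\alpha=1}^{t^j}R_{j,\alpha}.
\end{equation}
For $j<p$, the factor $R_{j,\alpha}$ is the ratio $R$ of the $\alpha$-th copy of the $j$-th test. For $j\geq p$ it is
\begin{equation}\label{Meridian}
R_{j,\alpha}=\frac{[wa]\,[b]}{[a]\,[wb]},
\end{equation}
where $a$ is the color of $C_j$, $b$ is the color of the corresponding $U_i$, and $w$ is the color of the $\alpha$-th meridian. Two lemmas take the product \eqref{BigRatio} apart.

\begin{lem}\label{MarkedTwo}
If \eqref{BigRatio} is a monomial, then every marked component has color $2$.
\end{lem}

\begin{lem}\label{Separate}
If \eqref{BigRatio} is a monomial, then every component labeled $x_i$ has the color of $U_i$, and the colors of $U_1,\dots,U_v$ solve the system.
\end{lem}

\begin{proof}[Proof of Lemma \ref{MarkedTwo}]
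Let $N$ be the number of marked components of color at least $3$. Applying $\lambda$ to \eqref{BigRatio} and using Corollary \ref{ColorTwo} gives
$$0=\mu N+\sum_{j,\alpha}\lambda(R_{j,\alpha}).$$
Every term of the sum has absolute value at most $5$. This is (T1) for $j<p$, and it follows from \eqref{LambdaBound} and \eqref{Meridian} for $j\geq p$. Thus $\mu N\leq\mu-1$, and $N=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Separate}]
By Lemma \ref{MarkedTwo} all factors $\rho(n_W)$ equal $1$, and \eqref{Meridian} becomes $\chi(a)/\chi(b)$. Together with (T2) this shows that every $R_{j,\alpha}$ is $t$-sparse.

We prove by downward induction on $j$ that $R_{j,\alpha}=1$ for all $\alpha$. Assume this for all indices larger than $j$. We first check that $R_j:=R_{j,\alpha}$ does not depend on $\alpha$. For $j\geq p$ this is clear. For $j<p$, all quotients $\chi(a)/\chi(b)$ are already known to be $1$. So every component labeled $x_i$ has the color of $U_i$, and all copies of the $j$-th test are colored alike.

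Now take the order of \eqref{BigRatio} at any $\zeta\neq0$. By Lemma \ref{Hajos},
$$t^j\,|\ord_\zeta R_j|\leq(t-1)\sum_{0\leq i<j}t^i=t^j-1.$$
Hence $\ord_\zeta R_j=0$ for all $\zeta\neq0$, and $R_j$ is a monomial. For $j\geq p$ this forces $a=b$ and $R_j=1$. For $j<p$, (T3) shows that equation $j$ holds and that $R_j=1$. This completes the induction, and both claims were established along the way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Assembly}]
Given a solution, assign the color $x_i$ to $U_i$ and to all components labeled $x_i$, and the color $2$ to all marked components. Then every factor of \eqref{BigRatio} equals $1$. By the two lemmas, these are the only colorings for which \eqref{BigRatio} is a monomial.
\end{proof}

\begin{remark}\label{OneCopy}
The test for equation $0$ is used only once. Suppose that this equation is $x_1=s$ and that the other equations do not depend on $s$. Then $\ell$, $\mu$ and $L'$ do not depend on $s$. The links $L$ form a twist family, since steps (2) and (3) can be carried out away from the twist region of $F_s$.
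\end{remark}

\section{Products and neighbors define every recursively enumerable set}\label{Arithmetic}

Call a relation on $\D$ \emph{definable} if it is a projection of the solution set of a system. Definable relations are closed under conjunction and existential quantification. By introducing new variables we may also substitute products of variables and constants into them, and equate two such products.

Julia Robinson \cite{Rob} defined addition from multiplication and the successor function. Korec \cite{Kor} gave a first-order definition from multiplication and the relation $|x-y|=1$. We may use neither negations nor universal quantifiers, so we give a direct argument.

\begin{theorem}\label{Definable}
Every recursively enumerable set $S\subseteq\D^r$ is definable.
\end{theorem}

Let $T(x,y,z)$ be the statement that $\pm x\pm y\pm z=0$ for some choice of signs.

\begin{lem}\label{Robinson}
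The relation $T$ is definable.
\end{lem}

\begin{proof}
We use Robinson's identity with signs. Consider the definable condition that there are $u,v,w\in\D$ with
$$|u-xz|=|v-yz|=|w-xy|=|uv-z^2w|=1.$$
The first three equations say that $u=xz+\epsilon_1$, $v=yz+\epsilon_2$ and $w=xy+\epsilon_3$ with $\epsilon_i=\pm1$. All these numbers lie in $\D$, and
$$uv-z^2w=z\,(\epsilon_2x+\epsilon_1y-\epsilon_3z)+\epsilon_1\epsilon_2.$$
If $z\geq3$, this has absolute value $1$ exactly when the bracket vanishes. So for $z\geq3$ the condition is equivalent to $T(x,y,z)$. Applied to $(2x,2y,2z)$, it defines $T(x,y,z)$ in general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Definable}]
We control the signs in $T$ by a congruence. The map $\kappa(x):=|6x+2|$ is a bijection from $\Z$ onto the set of $u\in\D$ that are even and not divisible by $3$. This set is defined by the condition that $T(u^2,8,6y)$ holds for some $y\in\D$. Indeed, the condition gives $u^2\equiv\pm2\pmod 6$, and conversely one can take $y=(u^2+8)/6$.

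Call a relation on $\Z$ \emph{coded} if its image under $\kappa$ is definable. Coded relations are closed under conjunction and existential quantification, and $x=c$ is coded for every integer $c$. Two more relations are coded:
\begin{align*}
x+y+z=-1&\iff T(\kappa(x),\kappa(y),\kappa(z)),\\
3xy+x+y=z&\iff\kappa(x)\,\kappa(y)=2\,\kappa(z).
\end{align*}
The first equivalence holds because a signed sum of three numbers congruent to $2$ modulo $6$ can vanish only if the three signs agree. The second follows from $(6x+2)(6y+2)=2\,(6(3xy+x+y)+2)$.

Now $x+y=z$ holds if and only if there is a $w$ with $x+y+w=-1$ and $z+0+w=-1$. So addition is coded. Further, $xy=z$ holds if and only if $3xy+x+y=z+z+z+x+y$. So multiplication is coded. It follows that every Diophantine set is coded. By Theorem \ref{DPRM}, $S$ is coded as a subset of $\Z^r$.

It remains to remove $\kappa$. For $x\in\Z$ and $n\in\D$, the relation $T(\kappa(x),2,6n)$ says that $6x+2\pm2=\pm6n$ for some signs, that is, $|x|=n$. Since the elements of $S$ have positive entries, $(n_1,\dots,n_r)$ lies in $S$ if and only if there is a $(u_1,\dots,u_r)\in\kappa(S)$ with $T(u_i,2,6n_i)$ for all $i$. Thus $S$ is definable.
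\end{proof}

\begin{proof}[Proof of Theorem \ref{Universal}]
Membership in a coincidence set is decidable, so its projections are recursively enumerable. The converse follows from Theorems \ref{Definable} and \ref{Assembly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Twist}]
By Theorem \ref{Definable} there is a system such that $S$ is the set of values of $x_1$ in its solutions. Add $x_1=s$ as equation $0$. The new system is solvable if and only if $s\in S$. Apply Theorem \ref{Assembly} and Remark \ref{OneCopy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Undecidable}]
Apply Theorem \ref{Twist} to a set $S$ that is recursively enumerable but not decidable. A diagram of $L_s$ can be computed from $s$. An algorithm for the emptiness of $Z(L_s,L')$ would therefore decide membership in $S$.
\end{proof}

By the last sentence of Theorem \ref{Assembly}, the same proofs apply to equality up to a monomial factor.

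\begin{cor}
\begin{enumerate}
\item There is no computable function $B$ such that any two links with diagrams of at most $c$ crossings and a nonempty coincidence set have a coincidence with all colors at most $B(c)$.
\item If \textup{ZFC} is consistent, there are two links that are distinguished by every colored Jones polynomial, but for which this cannot be proved in \textup{ZFC}.
\end{enumerate}
\end{cor}

\begin{proof}
A function $B$ would reduce the problem of Theorem \ref{Undecidable} to a finite search. For (2), note that ZFC verifies every actual coincidence, so by consistency it proves emptiness only for empty coincidence sets. If it did so for all of them, we could solve the problem by searching for a coincidence and for a proof of emptiness at the same time.
\end{proof}

\section{Knots}\label{Knots}

With a single color the situation is different.

\begin{proposition}
For knots $K$ and $K'$, the set $Z(K,K')$ is finite or equal to $\D$. It is decidable whether it is empty.
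\end{proposition}

\begin{proof}
Put $q=e^{2h}$. By Melvin and Morton \cite{MM}, the coefficient of $h^j$ in $J_K(n)$ is a rational polynomial in $n$ of degree at most $2j+1$. So the coefficient $p_j(n)$ of $h^j$ in $J_K(n)-J_{K'}(n)$ is a polynomial that can be computed by interpolation. The set $Z(K,K')$ consists of the common zeros of the $p_j$ in $\D$, which proves the first claim.

For the second, test the color $2$. If it is not a coincidence, some $p_j$ is nonzero. Find one, and test its finitely many zeros in $\D$.
\end{proof}

The links of Section \ref{Systems} are composite and have very many components. We do not know the smallest number of components for which Theorem \ref{Undecidable} holds, nor whether it holds for hyperbolic links.

\end{document}
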